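\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\VCT}{\textsc{Vertex Cover above Treewidth}}

\title{Vertex Cover above treewidth is W[1]-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every vertex cover of a graph $G$ has at least $\tw(G)$ vertices, where $\tw(G)$ is the treewidth of $G$. Kellerhals, Koana, and Kunz (IPEC 2022) showed that, in planar graphs, finding a vertex cover of size $k$ is fixed-parameter tractable with respect to the excess $\ell=k-\tw(G)$, and left the general case open. We prove that the general case is W[1]-hard. The same holds for \textsc{Feedback Vertex Set} and for vertex deletion to any fixed treewidth. A randomized variant of our reduction increases the parameter only linearly, so an $f(\ell)\cdot n^{o(\ell)}$-time algorithm would yield a corresponding speedup for \textsc{Clique}. We also extend the known tractable cases in two directions. First, \VC{} is solvable in $2.3146^{\ell}\cdot n^{O(1)}$ time if some minor of $G$ has minimum degree at least $k-\ell$, even if this minor is not given. Second, above treewidth it has a problem kernel with $2^{O(d)}\cdot(\ell+1)$ vertices in $d$-degenerate graphs.
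\end{abstract}

\section{Introduction}

In \VC{}, one is given a graph $G$ and an integer $k$ and asks for at most $k$ vertices that meet all edges. A simple search tree solves the problem in $2^k\cdot n^{O(1)}$ time. This is of little use if the structure of $G$ forces all vertex covers to be large.

\paragraph{Parameterization above lower bounds.}
Following Mahajan and Raman~\cite{MR99}, one therefore measures the running time in terms of the amount by which $k$ exceeds a lower bound. \VC{} is fixed-parameter tractable above the size $\mu$ of a maximum matching~\cite{RO09}, above the optimum $L$ of its linear programming relaxation~\cite{LNRRS14}, and above $2L-\mu$~\cite{GP16}. These bounds can be far from the optimum in dense graphs. For a complete graph on $n$ vertices, all three are about $n/2$, whereas a vertex cover needs $n-1$ vertices.

\paragraph{Lower bounds from graph structure.}
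Kellerhals, Koana, and Kunz~\cite{KKK22} examined structural graph parameters as lower bounds. They showed that \VC{} is fixed-parameter tractable above the $h$-index, and hence above the degeneracy, but W[1]-hard above the feedback vertex number. Treewidth lies between these two cases, since
\[
 \operatorname{degeneracy}(G)\le \tw(G)\le \operatorname{fvs}(G)+1 ,
\]
where $\operatorname{fvs}(G)$ is the feedback vertex number. For the parameter $k-\tw(G)$, they obtained a fixed-parameter algorithm in planar graphs and left open whether there is one for all graphs. We answer this question.

Computing the treewidth is NP-hard. To keep this difficulty apart from that of finding a vertex cover, we treat the lower bound as a promise.

\begin{problem}[\VCT]\mbox{}\\
\emph{Input:} A graph $G$ and integers $k,\ell\ge0$ such that $\tw(G)\ge k-\ell$.\\
\emph{Question:} Does $G$ have a vertex cover with at most $k$ vertices?
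\end{problem}

\noindent The parameter is $\ell$. Supplying it with the input can only help an algorithm, so our hardness results also apply to the parameter $\max\{0,k-\tw(G)\}$ when no bound is supplied.

\paragraph{Our Results.}
Our main result is negative: \VCT{} is W[1]-hard (Theorem~\ref{thm:hard}). This strengthens the hardness above the feedback vertex number~\cite{KKK22}. It also gives W[1]-hardness above pathwidth and above treedepth, both of which are at least the treewidth. The proof covers vertex deletion to treewidth $\eta$ for every fixed $\eta\ge0$, and thus \textsc{Feedback Vertex Set}. Moreover, an $f(\ell)\cdot n^{o(\ell)}$-time algorithm would give a randomized algorithm that finds cliques of size $r$ in $f'(r)\cdot n^{o(r)}$ time (Theorem~\ref{thm:linear}).

We complement this with the following algorithms.
\begin{enumerate}[(i)]
\item \VC{} is solvable in $2.3146^\ell\cdot n^{O(1)}$ time if some minor of $G$ has $h$-index at least $k-\ell$ (Theorem~\ref{thm:minor}). In particular, it is fixed-parameter tractable above two standard lower bounds on treewidth: the contraction degeneracy and the order of a largest clique minor minus one.
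\item In $d$-degenerate graphs, \VCT{} has a problem kernel with at most $2^{16d+1}(2\ell+1)$ vertices (Theorem~\ref{thm:kernel}). This includes the planar case.
\item For $\ell=0$, the problem is solvable in polynomial time (Proposition~\ref{prop:zero}).
\end{enumerate}
We do not determine whether the problem is polynomial-time solvable for each fixed $\ell\ge1$.

The hardness proof lays a \textsc{Clique} instance over a pseudorandom graph that has no large complete bipartite subgraph. Overlays of this kind, in both an algebraic and a random form, are due to Lin~\cite{Lin18}, who used them to prove that \textsc{Biclique} is W[1]-hard. We use the norm graphs of Koll\'ar, R\'onyai, and Szab\'o~\cite{KRS96} and observe that the complement of the overlay has almost the largest possible treewidth.

\paragraph{Organization of this work.}
Section~\ref{sec:prelim} fixes notation and lists the results that we cite. Section~\ref{sec:approach} contains two bounds on treewidth. Sections~\ref{sec:minor} and~\ref{sec:sparse} present the algorithms, Section~\ref{sec:hard} the hardness results, and Section~\ref{sec:concl} open questions.

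\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Graphs are finite, simple, and undirected. Unless specified otherwise, $n$ is the number of vertices of the input graph. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, $\vc(G)$ for the minimum size of a vertex cover, and $\mu(G)$ for the maximum size of a matching. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Such a graph has at most $dn$ edges.

A graph $H$ is a \emph{minor} of $G$ if there are disjoint connected vertex sets in $G$, one for each vertex of $H$, such that the sets of adjacent vertices are joined by an edge. These sets are called \emph{branch sets}.

\paragraph{Treewidth.}
A \emph{tree decomposition} of $G$ is a tree whose nodes carry vertex sets, called \emph{bags}, such that every edge of $G$ lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the maximum bag size minus one, and $\tw(G)$ is the minimum width. We use the standard facts that $\tw(G)\le\tw(G-X)+|X|$ for all $X\subseteq V(G)$, that $\tw(G)\le\vc(G)$, and that $G$ is $(\tw(G)+1)$-colorable.

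A \emph{bramble} is a family of nonempty connected vertex sets, any two of which intersect or are joined by an edge.

\begin{lemma}[Seymour and Thomas~\cite{ST93}]\label{lem:bramble}
For every bramble and every tree decomposition of a graph, some bag intersects all members of the bramble.
\end{lemma}

\paragraph{Fixed-parameter algorithms.}
A problem is \emph{fixed-parameter tractable} with respect to $\ell$ if it is solvable in $f(\ell)\cdot n^{O(1)}$ time for a computable function $f$. A \emph{parameterized reduction} runs in such time, preserves the answer, and bounds the new parameter by a computable function of the old one. We reduce from \textsc{Clique}, which asks for $r$ pairwise adjacent vertices and is W[1]-complete with respect to $r$~\cite{DF95}. Our algorithm in Section~\ref{sec:minor} uses the following subroutine.

\begin{theorem}[Lokshtanov et al.~\cite{LNRRS14}]\label{thm:matching}
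Given a graph $G$ and an integer $k\ge\mu(G)$, one can decide whether $\vc(G)\le k$ in $2.3146^{k-\mu(G)}\cdot n^{O(1)}$ time.
\end{theorem}

\paragraph{Problem kernelization.}
A \emph{problem kernel} is an equivalent instance that is computed in polynomial time and whose size is bounded by a function of the parameter. For \VCT{}, the new instance has to satisfy the promise again.

\begin{theorem}[Nemhauser and Trotter~\cite{NT75}]\label{thm:nt}
In polynomial time, one can partition the vertices of a graph $G$ into sets $V_0$, $V_{1/2}$, and $V_1$ such that all neighbors of vertices in $V_0$ lie in $V_1$,
\[
 \vc(G)=|V_1|+\vc(G[V_{1/2}]),\qquad\text{and}\qquad \vc(G[V_{1/2}])\ge |V_{1/2}|/2 .
\]
\end{theorem}

\section{General Approach}\label{sec:approach}

To understand when the treewidth comes close to the vertex cover number, we look at pairs of vertex sets with few connections between them.

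\begin{definition}
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
\end{definition}

If a graph has no two large anticomplete sets, then its treewidth is almost $n$. This follows from a standard bramble argument and will provide the promise in our reductions.

\begin{lemma}\label{lem:lower}
Let $t\ge1$ and let $G$ be an $n$-vertex graph that has no two anticomplete sets of $t$ vertices each. Then $\tw(G)\ge n-3t+2$.
\end{lemma}
\begin{proof}
By assumption, the connected sets with at least $t$ vertices form a bramble. By Lemma~\ref{lem:bramble}, every tree decomposition has a bag $X$ such that each component of $G-X$ has at most $t-1$ vertices.

Suppose that $G-X$ has at least $3t-2$ vertices. Collect components one at a time until their union $A$ has at least $t$ vertices. Then $|A|\le2t-2$. The remaining components thus contain at least $t$ vertices, and their union is anticomplete to $A$. This is a contradiction. Hence $|X|\ge n-3t+3$.
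\end{proof}

In the other direction, two poorly connected subsets of a vertex cover force the treewidth below the size of that cover. This is the basis of our problem kernel.

\begin{lemma}\label{lem:upper}
Let $X$ be a vertex cover of $G$ and let $A,B\subseteq X$ be disjoint sets of $a$ vertices each. Let $Z\subseteq V(G)$ contain
\begin{enumerate}[(a)]
\item every vertex outside $X$ that has neighbors in both $A$ and $B$, and
\item at least one endpoint of every edge between $A$ and $B$.
\end{enumerate}
Then $\tw(G)\le |X|-a+|Z|$.
\end{lemma}
\begin{proof}
Start with two adjacent bags $X_1:=(X\setminus A)\cup Z$ and $X_2:=(X\setminus B)\cup Z$. Their union is $X\cup Z$. An edge of $G[X\cup Z]$ that lies in neither bag would join $A\setminus Z$ to $B\setminus Z$, which (b) excludes.

Every remaining vertex $v\notin X\cup Z$ has all its neighbors in $X$. By (a), it has no neighbor in $A$ or no neighbor in $B$. So $N(v)\subseteq X_i$ for some $i\in\{1,2\}$, and we attach a leaf with bag $X_i\cup\{v\}$ to $X_i$. The result is a tree decomposition whose bags have at most $|X|-a+|Z|+1$ vertices.
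\end{proof}

A simpler decomposition of the same kind settles the case without excess.

\begin{proposition}\label{prop:zero}
\VCT{} is solvable in polynomial time for $\ell=0$.
\end{proposition}
\begin{proof}
We may assume that $G$ has an edge. In a yes-instance, $k\le\tw(G)\le\vc(G)\le k$, so a minimum vertex cover $X$ has exactly $k$ vertices. Consider the tree decomposition with central bag $X$ and a leaf bag $N[v]$ for each $v\notin X$. Its width is at least $k$, so $N(v)=X$ for some $v$. It therefore suffices to test, for each vertex $v$, whether $N(v)$ is a vertex cover of size at most $k$.
\end{proof}

\section{Lower Bounds from Minors}\label{sec:minor}

The \emph{$h$-index} of a graph is the largest $h$ such that at least $h$ vertices have degree at least $h$. A vertex cover contains either all of these vertices or all neighbors of one of them, so it has at least $h$ vertices. Let $h^*(G)$ be the maximum $h$-index of a minor of $G$. Taking minors does not increase the vertex cover number, and thus $h^*(G)\le\vc(G)$.

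\begin{theorem}\label{thm:minor}
Given a graph $G$ and integers $k,\ell\ge0$ with $h^*(G)\ge k-\ell$, one can decide whether $\vc(G)\le k$ in $2.3146^\ell\cdot n^{O(1)}$ time.
\end{theorem}

Like the algorithm of Kellerhals, Koana, and Kunz~\cite{KKK22} for the $h$-index of $G$ itself, ours first deals with the vertices of high degree. The next lemma shows that the rest of the lower bound is accounted for by a matching. For this reason, the minor never has to be found.

\begin{lemma}\label{lem:minor}
Let $1\le h\le h^*(G)$ and let $D$ be the set of vertices of degree at least $h$ in $G$. Then $\mu(G-D)\ge h-|D|$.
\end{lemma}
\begin{proof}
There are $h$ branch sets, each of which is joined by edges to at least $h$ other branch sets. At least $h-|D|$ of them avoid $D$. None of these is a single vertex, since that vertex would belong to $D$. Each of them is connected and therefore contains an edge. These edges form a matching in $G-D$.
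\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
If $k\le\ell$, then use the $2^k\cdot n^{O(1)}$-time search tree. Otherwise, let $D$ be the set of vertices of degree at least $k-\ell$. We search for two kinds of solutions.

\emph{Case 1: The vertex cover misses a vertex $v\in D$.} Then it contains $N(v)$. For each $v\in D$ with $|N(v)|\le k$, we test whether $G-N[v]$ has a vertex cover of size at most $k-|N(v)|\le\ell$. This takes $2^\ell\cdot n^{O(1)}$ time in total.

\emph{Case 2: The vertex cover contains $D$.} We test whether $\vc(G-D)\le k-|D|$. The answer is negative if $k-|D|<\mu(G-D)$. Otherwise, Lemma~\ref{lem:minor} gives $0\le k-|D|-\mu(G-D)\le\ell$, and we apply Theorem~\ref{thm:matching}.
\end{proof}

The \emph{contraction degeneracy} of $G$ is the largest minimum degree of a minor of $G$. It is a widely used lower bound on treewidth~\cite{BK11}. It is at most $h^*(G)$, and it is at least $p-1$ if $K_p$ is a minor of $G$.

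\begin{corollary}
\VC{} is solvable in $2.3146^\ell\cdot n^{O(1)}$ time, given $\ell$ such that $G$ has contraction degeneracy at least $k-\ell$. In particular, this holds if $G$ has a clique minor on $k-\ell+1$ vertices.
\end{corollary}

\section{A Problem Kernel for Sparse Graphs}\label{sec:sparse}

Sparseness alone does not bound $k$ in terms of $\ell$. For example, subdividing each edge of $K_p$ once gives a 2-degenerate graph with treewidth at least $p-1$ and a vertex cover of size $p$. This graph, however, has quadratically many edges in $p$. We show that no such examples exist when the number of edges is linear in the size of the vertex cover.

\begin{lemma}\label{lem:sparse}
Let $c\ge1$ and $\ell\ge0$ be integers. Let $G$ be a graph with a vertex cover $X$ of exactly $k$ vertices and with at most $ck$ edges. If $\tw(G)\ge k-\ell$, then $k<2^{8c}(2\ell+1)$.
\end{lemma}
\begin{proof}
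Suppose that $k\ge2^{8c}(2\ell+1)$. For $0\le j<8c$, let $a_j:=2^j(2\ell+1)$. Then $2a_j\le k$ for all $j$, and $\sum_j a_j\le k$. Choose a pair of disjoint sets $A_j,B_j\subseteq X$ of $a_j$ vertices each uniformly at random. For distinct $x,y\in X$, we have
\[
 \Pr[x\in A_j\text{ and }y\in B_j]=\frac{a_j^2}{k(k-1)} .
\]
Let $Z_j$ consist of the vertices outside $X$ with neighbors in both $A_j$ and $B_j$, together with one endpoint of each edge between $A_j$ and $B_j$. We bound $\sum_j\mathbb E[|Z_j|]/a_j$ by treating the two kinds of vertices separately.

First, let $v\notin X$ have degree $g\ge1$. Since $g\le k$,
\[
 \Pr[v\in Z_j]\le\min\Bigl\{1,\frac{g(g-1)a_j^2}{k(k-1)}\Bigr\}\le\min\{1,y_j^2\},
 \qquad\text{where } y_j:=\frac{g a_j}{k}.
\]
The numbers $y_j$ double from one index to the next. Summing two geometric series, we see that the contribution of $v$ is at most
\[
 \sum_j\frac{\min\{1,y_j^2\}}{a_j}=\frac gk\sum_j\min\Bigl\{\frac1{y_j},y_j\Bigr\}\le\frac{4g}{k}.
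\]
Second, an edge inside $X$ joins $A_j$ and $B_j$ with probability $2a_j^2/(k(k-1))$. Its contribution is thus at most
\[
 \sum_j\frac{2a_j}{k(k-1)}\le\frac2{k-1}\le\frac4k .
\]
Every edge either lies inside $X$ or has exactly one endpoint outside $X$. Consequently,
\[
 \sum_j\frac{\mathbb E[|Z_j|]}{a_j}\le\frac{4|E(G)|}{k}\le4c .
\]
The sum has $8c$ terms. So there are an index $j$ and an outcome with $|Z_j|\le a_j/2$. Lemma~\ref{lem:upper} now gives $\tw(G)\le k-a_j/2<k-\ell$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:kernel}
For every integer $d\ge1$, \VCT{} in $d$-degenerate graphs has a problem kernel with at most $2^{16d+1}(2\ell+1)$ vertices.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:nt} and let $G':=G[V_{1/2}]$ and $k':=k-|V_1|$. Then $\vc(G)\le k$ if and only if $\vc(G')\le k'$. If $|V(G')|>2k'$, then we return a trivial no-instance. If $|V(G')|\le k'$, then we return a trivial yes-instance. So assume $k'<|V(G')|\le2k'$.

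The graph $G-V_1$ consists of $G'$ and isolated vertices. Hence $\tw(G')\ge\tw(G)-|V_1|\ge k'-\ell$, and $(G',k',\ell)$ satisfies the promise. Moreover, $G'$ is $d$-degenerate and has at most $2dk'$ edges.

If $(G',k',\ell)$ is a yes-instance, then $G'$ has a vertex cover with exactly $k'$ vertices, and Lemma~\ref{lem:sparse} with $c=2d$ gives $k'<2^{16d}(2\ell+1)$. We return a trivial no-instance if this inequality fails, and $(G',k',\ell)$ otherwise.
\end{proof}

Graphs that exclude a fixed minor have bounded degeneracy, which gives the following.

\begin{corollary}
\VCT{} has a problem kernel with $O(\ell+1)$ vertices in every graph class that excludes a fixed minor.
\end{corollary}

\section{Hardness Results}\label{sec:hard}

We now turn to general graphs and consider the following problem for fixed $\eta\ge0$. For $\eta=0$ it is \VCT{}, and for $\eta=1$ it is the corresponding variant of \textsc{Feedback Vertex Set}.

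\begin{problem}[\textsc{Treewidth-$\eta$ Deletion above Treewidth}]\mbox{}\\
\emph{Input:} A graph $G$ and integers $k,\ell\ge0$ such that $\tw(G)-\eta\ge k-\ell$.\\
\emph{Question:} Is there a set $X$ of at most $k$ vertices with $\tw(G-X)\le\eta$?
\end{problem}

\noindent Note that every solution $X$ has at least $\tw(G)-\eta$ vertices.

\subsection{W[1]-hardness}

\begin{theorem}\label{thm:hard}
For every fixed $\eta\ge0$, \textsc{Treewidth-$\eta$ Deletion above Treewidth} is W[1]-hard with respect to $\ell$. In particular, \VCT{} is W[1]-hard.
\end{theorem}

We reduce from \textsc{Clique}. In view of Lemma~\ref{lem:lower}, the task is to destroy all large complete bipartite subgraphs of the input while keeping its cliques. The following theorem takes care of the first part.

\begin{theorem}[Koll\'ar, R\'onyai, and Szab\'o~\cite{KRS96}]\label{thm:krs}
Let $q$ be a prime power, let $s\ge2$, and let
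\[
 S:=\{z\in\FF_{q^s}\mid z^{(q^s-1)/(q-1)}=1\}.
\]
The graph on $\FF_{q^s}$ in which distinct elements $x$ and $y$ are adjacent if $x+y\in S$ has no subgraph isomorphic to $K_{s,s!+1}$.
\end{theorem}

\begin{construction}\label{cons}
Let $(F,r)$ be a \textsc{Clique} instance, where $F$ has $n$ vertices and $3\le r\le n$. Let $q\ge2$ be the smallest power of two with $q^{3r}\ge n$, and set
\[
 s:=12r,\qquad Q:=q^{s},\qquad t:=s!+1 .
\]
Let $S\subseteq\FF_Q$ be as in Theorem~\ref{thm:krs}. For each vertex $u$ of $F$, choose a \emph{block} $B_u\subseteq\FF_Q$ of $q^{9r}$ elements such that the blocks are pairwise disjoint. This is possible since $nq^{9r}\le Q$.

Let $H$ be the graph on the union of the blocks in which $x\in B_u$ and $y\in B_v$ are adjacent if and only if
\[
 \{u,v\}\in E(F)\qquad\text{and}\qquad x+y\in S .
\]
The output graph $G$ contains a clique $K_x$ on $\eta+1$ vertices for each $x\in V(H)$. For distinct $x$ and $y$, it contains all edges between $K_x$ and $K_y$ if $\{x,y\}\notin E(H)$, and none otherwise. Thus, for $\eta=0$, the graph $G$ is the complement of $H$. Finally, set
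\[
 k:=|V(G)|-(\eta+1)r\qquad\text{and}\qquad \ell:=3(\eta+1)t .
\]
\end{construction}

To see that the cliques of $F$ survive in $H$, we use that $S$ behaves like a random set of density about $1/q$. The next lemma is an instance of the expander mixing lemma, and we include its standard proof.

\begin{lemma}\label{lem:mixing}
Let $B\subseteq\FF_Q$ be nonempty. Call $x\in\FF_Q$ \emph{bad for $B$} if fewer than $|B|/(2q)$ elements $y\in B$ satisfy $x+y\in S$. At most $4q^2Q/|B|$ elements are bad for $B$.
\end{lemma}
\begin{proof}
Let $\operatorname{Tr}\colon\FF_Q\to\FF_2$ be the trace. For $Y\subseteq\FF_Q$ and $a\in\FF_Q$, let $\widehat Y(a):=\sum_{y\in Y}(-1)^{\operatorname{Tr}(ay)}$. By Parseval's identity, $\sum_a\widehat Y(a)^2=Q|Y|$.

The set $S$ is a multiplicative subgroup of order $(Q-1)/(q-1)\ge Q/q$. For $a\ne0$, the function $\widehat S$ is constant on the coset $aS$, which has $|S|$ elements. Thus $|S|\cdot\widehat S(a)^2\le Q|S|$, that is, $|\widehat S(a)|\le\sqrt Q$.

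Let $A$ be the set of bad elements and let $e$ be the number of pairs $(x,y)\in A\times B$ with $x+y\in S$. The field has characteristic two, so the orthogonality of characters gives
\[
 e=\frac1Q\sum_a\widehat A(a)\widehat B(a)\widehat S(a).
\]
The term for $a=0$ contributes $|A||B||S|/Q\ge|A||B|/q$. By the Cauchy--Schwarz inequality and Parseval's identity, the other terms contribute at most $\sqrt{Q|A||B|}$ in absolute value. On the other hand, $e\le|A||B|/(2q)$ by the choice of $A$. Therefore,
\[
 \frac{|A||B|}{2q}\le\sqrt{Q|A||B|},
\]
which implies $|A|\le4q^2Q/|B|$.
\end{proof}

\begin{lemma}\label{lem:clique}
The graph $H$ has a clique of size $r$ if and only if $F$ has one.
\end{lemma}
\begin{proof}
Adjacent vertices of $H$ lie in the blocks of distinct adjacent vertices of $F$. So a clique in $H$ gives a clique of the same size in $F$.

Conversely, let $u_1,\dots,u_r$ form a clique in $F$. We choose $x_1\in B_{u_1},\dots,x_r\in B_{u_r}$ in this order. When $x_1,\dots,x_i$ have been chosen, let
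\[
 C_j:=\{y\in B_{u_j}\mid x_1+y,\dots,x_i+y\in S\}\qquad\text{for }j>i .
\]
We maintain that $x_1,\dots,x_i$ form a clique in $H$ and that $|C_j|\ge q^{9r}/(2q)^i$ for all $j>i$. This holds for $i=0$.

Let $i<r$. Since $2q\le q^2$, each set $C_j$ has at least $q^{7r}$ elements. By Lemma~\ref{lem:mixing}, the number of elements that are bad for at least one of $C_{i+2},\dots,C_r$ is at most
\[
 r\cdot\frac{4q^2q^{12r}}{q^{7r}}=4r\,q^{5r+2}<q^{7r},
\]
where we use $4r<2^{2r-2}\le q^{2r-2}$ for $r\ge3$. Hence some $x_{i+1}\in C_{i+1}$ is bad for none of these sets. It is adjacent in $H$ to $x_1,\dots,x_i$, and each later set $C_j$ keeps at least a $1/(2q)$ fraction of its elements. Thus the invariant holds for $i+1$, and we end with a clique of size $r$.
\end{proof}

\begin{lemma}\label{lem:promise}
The output of Construction~\ref{cons} satisfies $\tw(G)-\eta\ge k-\ell$.
\end{lemma}
\begin{proof}
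Suppose that $G$ has anticomplete sets $A$ and $B$ of $(\eta+1)t$ vertices each. Let $A'$ and $B'$ be the sets of all $x\in V(H)$ such that $K_x$ intersects $A$ and $B$, respectively. Both have at least $t$ elements. They are disjoint because each $K_x$ is a clique. By the definition of $G$, every vertex of $A'$ is adjacent in $H$ to every vertex of $B'$. So $H$ contains $K_{t,t}$. Since $t=s!+1\ge s$, this contradicts Theorem~\ref{thm:krs}.

Lemma~\ref{lem:lower} now gives $\tw(G)\ge|V(G)|-\ell$. The claim follows from $|V(G)|=k+(\eta+1)r\ge k+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By the choice of $q$, we have $(q/2)^{3r}\le n$, and thus $Q\le2^{12r}n^4$. The field $\FF_Q$ can be constructed in $Q^{O(1)}$ time by exhaustive search for an irreducible polynomial over $\FF_2$. Hence Construction~\ref{cons} runs in $2^{O(r)}\cdot n^{O(1)}$ time. For fixed $\eta$, the parameter $\ell=3(\eta+1)((12r)!+1)$ depends only on $r$. By Lemma~\ref{lem:promise}, the promise holds regardless of the answer for $(F,r)$. It remains to show that the two instances are equivalent.

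First, assume that $F$ has a clique of size $r$. By Lemma~\ref{lem:clique}, $H$ has a clique $x_1,\dots,x_r$. Delete all vertices of $G$ outside $K_{x_1}\cup\dots\cup K_{x_r}$. These are exactly $k$ vertices. What remains is a disjoint union of cliques on $\eta+1$ vertices, which has treewidth $\eta$.

Conversely, let $|X|\le k$ and $\tw(G-X)\le\eta$. The graph $G-X$ has at least $(\eta+1)r$ vertices and is $(\eta+1)$-colorable. So it has an independent set of size $r$. Its vertices lie in $r$ distinct cliques $K_x$, and the corresponding vertices $x$ form a clique in $H$. By Lemma~\ref{lem:clique}, $F$ has a clique of size $r$.
\end{proof}

\subsection{A linear parameter bound}

In Construction~\ref{cons}, the parameter grows factorially. Replacing the norm graph by a random graph makes the growth linear.

\begin{theorem}\label{thm:linear}
There is a randomized $r^{O(r)}\cdot n^{O(1)}$-time algorithm that maps an $n$-vertex \textsc{Clique} instance $(F,r)$ to a graph $G$ and an integer $k$ such that, with probability at least $4/5$, the triple $(G,k,15r)$ is an equivalent instance of \VCT{}.
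\end{theorem}
\begin{proof}
Let $g$ be the smallest power of two with $g\ge10r$ and $g^r\ge n$. Then $g^r\le(20r)^r n$. Take disjoint blocks $B_u$ of $g^r$ vertices for $u\in V(F)$. For each edge $\{u,v\}$ of $F$, make each pair $x\in B_u$, $y\in B_v$ an edge independently with probability $1/g$. Call the resulting graph $H$, let $G$ be its complement, and set $k:=|V(G)|-r$. Then $\vc(G)\le k$ if and only if $H$ has a clique of size $r$.

The graph $H$ has at most $g^{2r}$ vertices. For $t:=5r$, the probability that it contains $K_{t,t}$ is at most
\[
 (g^{2r})^{2t}\cdot g^{-t^2}=g^{-5r^2}\le1/10 .
\]
If it does not, then Lemma~\ref{lem:lower} gives $\tw(G)\ge k-15r$.

A clique in $H$ again gives a clique of the same size in $F$. Conversely, let $u_1,\dots,u_r$ form a clique in $F$. For $i=1,\dots,r$, pick the first vertex $x_i\in B_{u_i}$ that is adjacent to $x_1,\dots,x_{i-1}$. Step $i$ inspects only pairs that were not inspected before. So it fails with probability at most
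\[
 \bigl(1-g^{-(r-1)}\bigr)^{g^r}\le e^{-g}.
\]
The probability that some step fails is thus at most $re^{-10r}\le1/10$.
\end{proof}

We can run any algorithm for \VCT{} on this output and abort it when it exceeds the time bound that holds under the promise. This gives the following.

\begin{corollary}
If \VCT{} is solvable in $f(\ell)\cdot n^{o(\ell)}$ time for a computable function $f$, then \textsc{Clique} has a bounded-error randomized algorithm with running time $f'(r)\cdot n^{o(r)}$ for a computable function $f'$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

\VC{} is fixed-parameter tractable above the contraction degeneracy and W[1]-hard above the treewidth. The main remaining question is whether \VCT{} is solvable in polynomial time for every fixed $\ell$. We do not know this even for $\ell=1$. Our reductions give no indication, because their outputs satisfy $n-k\le\ell$ and are therefore solvable in $n^{O(\ell)}$ time. It would also be interesting to know whether the exponential dependence on $d$ in Theorem~\ref{thm:kernel} can be avoided, and whether Theorem~\ref{thm:minor} has a counterpart for \textsc{Feedback Vertex Set} above the contraction degeneracy.

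\end{document}
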